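\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\M{{\bf M}}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}
\newcommand\PP{\mathcal P}
\newcommand\sq{\sqrt\Delta}

\begin{document}
\title{Optimal Localization of Continuous Wavelets\\ on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be a closed Riemannian manifold of dimension $n\ge2$, and let $K_t$ be the kernel of $f(t^2\Delta)$. Suppose that the convolution kernel of $f(\Delta)$ on $\RR^n$ and its derivatives are $O(|x|^{-N})$, with $N>n$. We show that
\[ t^n|K_t(x,y)|\le C(1+d(x,y)/t)^{-N}+o(t^{N-n/2}), \]
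and similarly for derivatives. Thus at most $n/2$ orders of decay are lost in passing from $\RR^n$ to $\M$. Our main result is that $n/2$ is best possible, although the classical examples on the sphere lose only $(n-1)/2$. Every closed manifold carries a smooth metric for which the size $t^{N-n/2}$ is attained, up to a power of $\log(1/t)$, along a sequence of scales. The wavelet characterization of H\"older--Zygmund spaces, by contrast, holds in the full Euclidean range.

\medskip\noindent
{\footnotesize Keywords and phrases: {\em Continuous Wavelets, Spectral Multipliers, Localization, Wave Equation, Rudin--Shapiro Polynomials, H\"older Spaces.}\\
AMS Classification: 42C40, 42B15, 58J40, 58J47.}
\end{abstract}

\noindent{\bf Table of Contents}
\begin{itemize}
\item Section \ref{intro}: Introduction and Historical Comments
\item Section \ref{prelim}: Preliminaries on Manifolds
\item Section \ref{kernels}: Kernels
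\item Section \ref{holder}: Continuous Wavelets and H\"older--Zygmund Spaces
\item Section \ref{loop}: A Manifold with a Loop
\item Section \ref{opt}: Optimality
\item Section \ref{app}: A Technical Lemma
\end{itemize}

\section{Introduction}\label{intro}

Let $n\ge2$ and $N>n$. We denote by $\W^N$ the space of smooth radial functions $\psi$ on $\RR^n$ such that $|\partial^\alpha\psi(x)|\le C_\alpha(1+|x|)^{-N}$ for every $\alpha$. We put $\|\psi\|_{(N)}=\sup(1+|x|)^N|\psi(x)|$ and
\[ \hat\psi(\xi)=\int\psi(x)e^{-ix\cdot\xi}dx=G(|\xi|)=f(|\xi|^2). \]
Let $K_t$ be the kernel of $f(t^2\Delta)=G(t\sq)$, where $\Delta\ge0$ is the Laplacian. In the model case of $\RR^n$ we have $K_t(x,y)=t^{-n}\psi((x-y)/t)$. So if $X,Y$ are derivatives in $x,y$ of orders $j,k$, then
\begin{equation}\label{loc}
t^{n+j+k}|XYK_t(x,y)|\le C(1+d(x,y)/t)^{-N}.
\end{equation}

Now let $\Delta$ be the Laplace--Beltrami operator of a closed connected manifold $\M$. The key result of Geller and Mayeli \cite[Lemma 4.1]{GM} is that, if $f$ is a Schwartz function with $f(0)=0$, then (\ref{loc}) holds on $\M$ for every $N$. This is the case in which $\psi$ lies in every $\W^N$. We ask how much of (\ref{loc}) survives when $\psi$ has a given finite rate of decay.

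On a flat torus nothing is lost, by Poisson summation. On the sphere something is lost. For the Riesz means $G(s)=(1-s^2)_+^\delta$ one has $N=\delta+(n+1)/2$, while at antipodal points $t^nK_t$ has size $t^{\delta+1}=t^{N-(n-1)/2}$. One might expect that nothing is worse than the perfect focusing of the sphere. This turns out to be false, and the optimal loss is $n/2$.

\medskip\noindent{\bf Theorem \ref{upper}} {\em If $\psi\in\W^N$ then, uniformly in $x,y\in\M$, as $t\to0$,
\[ t^{n+j+k}|XYK_t(x,y)|\le C(1+d(x,y)/t)^{-N}+o(t^{N-n/2}). \]
In particular (\ref{loc}) holds with $N-n/2$ in place of $N$.}

\medskip\noindent{\bf Theorem \ref{lower}} {\em Every closed connected manifold of dimension $n\ge2$ has a smooth metric, and disjoint closed balls $B_1,B_2$, as follows. For each $N>n$ there is a real $\psi\in\W^N$, with $\hat\psi$ supported in $1\le|\xi|\le2$, such that
\[ \sup_{B_1\times B_2}t^n|K_t|\ge t^{N-n/2}(\log 1/t)^{-2N-c} \]
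for a sequence of $t$ tending to $0$. Here $c$ depends only on $n$.}

\medskip
So $N-n/2$ is the largest exponent that is valid on all closed manifolds. The $o(\cdot)$ in the first theorem shows that some decaying factor is unavoidable in the second. We do not determine the best such factor, and we do not know the optimal loss for real-analytic metrics. In Theorem \ref{hz} we show that the loss does not affect the characterization of H\"older--Zygmund spaces, which holds for all exponents $0<\alpha<N-n$.

Let us explain the extra $1/2$. The number $K_t(x,y)$ is the integral, over time, of the wave kernel against the rescaled one-dimensional Fourier transform of $G$. On the sphere, a wave of wavelength $t$ leaving $x$ reaches the antipode as one pulse of duration $t$. If the same energy were shared among $1/t$ such pulses, the $L^1$ norm in time would be larger by the factor $t^{-1/2}$. We construct a smooth metric which does this to a narrow beam. The beam is repeatedly split in two, one half is delayed, and the halves are recombined. This takes time $O(\log^2(1/t))$.

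\subsection{Historical comments}
The earlier localization theorems closest to ours are the following.
\begin{itemize}
\item Brandolini and Colzani \cite{BC} studied eigenfunction expansions in terms of the decay of the Fourier transform of the multiplier.
\item Gariboldi and Gigante \cite[Theorem 1]{GG}, building on \cite{BC}, proved an asymptotic formula for $K_t$ when $\hat\psi$ has compact support and $N>2n+2$. At a fixed distance their remainder is $O(t^{\lfloor N\rfloor-3n})$. Formula (\ref{asym}) below has remainder $o(t^{N-3n/2})$ for all $N>n$, and this exponent is optimal.
\item Kerkyacharian and Petrushev \cite[Theorem 3.1]{KP} obtained decay of order $k$, in a general setting of Dirichlet spaces, for even compactly supported $G\in C^k$ with $k>n$. On closed manifolds this is a case of Remark \ref{l2}. For sub-exponential decay with very smooth $G$, see \cite{IPX,KP}.
\end{itemize}
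The upper bounds use standard tools: the Hadamard parametrix, H\"ormander's cluster estimate \cite{H}, and a Plancherel argument of the kind found in \cite{SS,DOS}. The main novelty is Theorem \ref{lower}. We know of no earlier example with a loss greater than $(n-1)/2$. Its proof borrows three ideas.
\begin{itemize}
\item The recursion of Rudin and Shapiro \cite{R} produces flat polynomials with coefficients of equal modulus.
\item Gottesman, Kitaev and Preskill \cite{GKP} used a pair of Dirac combs on which the Fourier transform acts as a Hadamard matrix. Damping them by the oscillator semigroup is also standard; see \cite{RSG}.
\item The passage of a wave by a hyperbolic orbit acts on its amplitude as a Fourier transform; see \cite{CP,BFRZ,P}. We prove the explicit version that we need.
\end{itemize}

\section{Preliminaries on Manifolds}\label{prelim}

Let $\varphi_l$ be a real orthonormal basis of eigenfunctions, with $\Delta\varphi_l=\mu_l^2\varphi_l$ and $\mu_l\geq0$. We regard a radial function also as a function of the radius. For $\phi\in\W^N$ the function $\hat\phi$ is continuous and rapidly decreasing, and we put
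\[ K[\phi](x,y)=\sum_l\hat\phi(\mu_l)\varphi_l(x)\varphi_l(y). \]
Thus $K_t=K[\psi_t]$, where $\psi_t=t^{-n}\psi(\cdot/t)$. We abbreviate $d=d(x,y)$. The following facts are known.

\begin{itemize}
\item {\em For $m\ge0$ and $x\in\M$ we have \cite{H}}
\begin{equation}\label{cluster}
\sum_{m\le\mu_l\le m+1}\varphi_l(x)^2\le C(1+m)^{n-1}.
\end{equation}
\item {\em If $A>n$, then $\int_\M(1+d/t)^{-A}dy\le C_At^n$.}
\item {\em If $G$ is an even Schwartz function, then (\ref{loc}) holds for $0<t\le1$ and every $N$} \cite[Lemma 4.1, Remark 4.2]{GM}. By the closed graph theorem, the constant is bounded by a Schwartz seminorm of $G$.
\item {\em There are $r_0>0$ and a smooth function $\alpha_0$, with $\alpha_0(x,x)=1$, such that for every large integer $Q$ and every radial $\phi\in C_c^\infty(\{|x|<r_0\})$,}
\begin{equation}\label{had}
|K[\phi](x,y)-\alpha_0(x,y)\phi(d)|\le C_Q\int_d^\infty r|\phi(r)|dr+C_Q\int_0^\infty r^{2Q+1}|\phi(r)|dr.
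\end{equation}
This consequence of the Hadamard parametrix is Theorem 6 in the arXiv version of \cite{GG}.
\item {\em Waves propagate with speed one. If $\tau\neq0$, the kernel of $\cos(\tau\sq)$ is smooth near $(\tau,x,y)$ unless $|\tau|$ belongs to the set $\mathcal L(x,y)$ of lengths of geodesics from $x$ to $y$} \cite{DG}.
\item {\em The set $\mathcal L(x,y)$ is closed and has measure zero.} Indeed, geodesics of bounded length are critical points of the energy on a finite-dimensional manifold of broken geodesics \cite[\S16]{Mi}, so Sard's theorem applies.
\end{itemize}

\section{Kernels}\label{kernels}

Fix $s$ with $n/2<s<N-n/2$. For $\phi\in\W^N$ and $0<t\le1$ put
\[ [\phi]_t=\sum_{|\alpha|\le n}t^{|\alpha|}\|(1+|x|)^s\partial^\alpha\phi\|_2 . \]

\begin{lemma}\label{planch}
For all $x,y\in\M$,
\[ \|K[\phi](x,\cdot)\|_2\le C\|(1+|\cdot|)^s\phi\|_2,\qquad |K[\phi](x,y)|\le Ct^{-n/2}[\phi]_t. \]
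\end{lemma}
\begin{proof}
Let $a_m$ be the maximum of $|\hat\phi|$ on the shell $m\le|\xi|\le m+1$. It is attained on a whole sphere, which meets at least $c(1+m)^{n-1}$ unit lattice cubes. Each cube meets a bounded number of shells. By Sobolev's lemma, the sum over all cubes of $\sup|g|^2$ is at most $C\|g\|_{H^s}^2$. Taking $g=(t\xi)^\alpha\hat\phi$, we obtain
\[ \sum_m(1+m)^{n-1}a_m^2\le C\|(1+|\cdot|)^s\phi\|_2^2,\qquad \sum_m(1+m)^{n-1}(1+tm)^{2n}a_m^2\le C[\phi]_t^2. \]
The first claim follows from (\ref{cluster}). By (\ref{cluster}) again, $|K[\phi]|\le C\sum(1+m)^{n-1}a_m$. The second claim now follows from Cauchy--Schwarz, since $\sum(1+m)^{n-1}(1+tm)^{-2n}\le Ct^{-n}$.
\end{proof}

\begin{lemma}\label{split}
Let $\psi\in\W^N$. For $0<t\le1$ we can write $K_t=K_t'+K_t''$, where
\begin{itemize}
\item[$(a)$] $|K_t'(x,y)-\alpha_0(x,y)\psi_t(d)|\le C\|\psi\|_{(N)}t^{2-n}(1+d/t)^{2-N}$;
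\item[$(b)$] $\|K_t''(x,\cdot)\|_2\le C\|\psi\|_{(N)}t^{N-n}$;
\item[$(c)$] $\sup|K_t''|\le C_\psi t^{N-3n/2}$, and $\sup|K_t''|=o(t^{N-3n/2})$ as $t\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\{|x|<r_0\})$ be radial and equal to $1$ for $|x|\le r_0/2$. Put $\phi=(1-\chi)\psi_t$, $K_t'=K[\chi\psi_t]$ and $K_t''=K[\phi]$.

Apply (\ref{had}) with $2Q+2>N$. Since $N>2$, the first integral is bounded by the right side of (a). The second integral and $|\phi(d)|$ are at most $C\|\psi\|_{(N)}t^{N-n}$, which is also so bounded, because $1+d/t\le C/t$. This proves (a). Next,
\begin{equation}\label{far}
t^{|\alpha|}|\partial^\alpha\phi(x)|\le C_\alpha t^{N-n}(1+|x|)^{-N}.
\end{equation}
So Lemma \ref{planch} gives (b) and the first part of (c).

For the rest of (c), fix $(x_0,y_0)$ and $\delta>0$. Since $\mathcal L(x_0,y_0)$ is a closed null set, there is $\theta\in C_c^\infty((0,\infty)\setminus\mathcal L(x_0,y_0))$ with
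\[ \int_{\RR^n}(1-\theta(|x|))^2(1+|x|)^{2s-2N}dx<\delta^2. \]
By (\ref{far}), $[(1-\theta)\phi]_t\le t^{N-n}(C\delta+C_\theta t)$. In polar coordinates,
\[ K[\theta\phi]=c_n\int_0^\infty\theta(r)\phi(r)Z_r\,r\,dr, \]
where $Z_r$ is the kernel of $\int_{-r}^r(r^2-\tau^2)^{(n-3)/2}\cos(\tau\sq)\,d\tau$. Split the last integral with a smooth cutoff in $|\tau|$ which equals $1$ near supp $\theta$ and is compactly supported in $(0,\infty)\setminus\mathcal L(x_0,y_0)$. In one part the wave kernel is smooth for $(x,y)$ near $(x_0,y_0)$. In the other part the weight is a test function of $\tau$, so the operator is smoothing. Thus $Z_r$ is bounded near $(x_0,y_0)$, uniformly for $r\in{\rm supp}\,\theta$, and $K[\theta\phi]=O(t^{N-n})$ there. By Lemma \ref{planch} and compactness, $\limsup t^{3n/2-N}\sup|K_t''|\le C\delta$, where $C$ does not depend on $\delta$.
\end{proof}

\begin{theorem}\label{upper}
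Let $\psi\in\W^N$, and let $X$ (in $x$) and $Y$ (in $y$) be smooth differential operators of orders $j$ and $k$. There is a bounded function $\varepsilon(t)$, tending to $0$ as $t\to0$, such that for $0<t\le1$ and $x,y\in\M$,
\begin{equation}\label{main}
t^{n+j+k}|XYK_t(x,y)|\le C(1+d/t)^{-N}+\varepsilon(t)t^{N-n/2}.
\end{equation}
Moreover, uniformly in $x,y$,
\begin{equation}\label{asym}
K_t(x,y)=\alpha_0(x,y)t^{-n}\psi(d/t)+O\big(t^{2-n}(1+d/t)^{2-N}\big)+o(t^{N-3n/2}).
\end{equation}
If $f(0)=0$, then (\ref{loc}) holds with exponent $N-n/2$ for all $t>0$.
\end{theorem}
\begin{proof}
Lemma \ref{split} gives (\ref{asym}). It also gives (\ref{main}) for $X=Y=I$, since $t(1+d/t)$ is bounded.

In general, choose an integer $p$ with $2p>n+j+k$, and let $R_t=(1+t^2\Delta)^{-p}$. Then $G(t\sq)=R_tG^\flat(t\sq)R_t$, where $G^\flat$ corresponds to $(1+\Delta)^{2p}\psi\in\W^N$. Write $(1+s^2)^{-p}=\sum_{i\ge0}2^{-2pi}\beta_i(2^{-i}s)$, with even $\beta_i$ bounded in $\mathcal S(\RR)$. Summing the Schwartz case of (\ref{loc}) over $i$ gives
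\[ |XR_t(x,z)|\le Ct^{-n-j}(1+d(x,z)/t)^{-N-n-1}, \]
and similarly for $Y$. Compose these bounds with (\ref{main}) for $G^\flat$, using $1+d(x,w)/t\le(1+d(x,z)/t)(1+d(z,w)/t)$. This proves (\ref{main}).

The last assertion follows from (\ref{main}) for $t\le1$. For $t\ge1$ it follows from the eigenfunction expansion, since $G(0)=0$ and $G$ is rapidly decreasing.
\end{proof}

\begin{remark}\label{l2}{\rm
Suppose in addition that $\|\partial^\alpha\psi\|_{L^2(|x|\ge R)}\le C_\alpha R^{-L}$ for all $\alpha$ and $R\geq1$, with $L>n/2$. Taking also $s<L$, we get $[\phi]_t\le Ct^{L-n/2}$, so the last term of (\ref{main}) may be replaced by $Ct^L$. If $G\in C^k$ is even and compactly supported, and $k>n$, we may take $N=L=k$.}
\end{remark}

\section{Continuous Wavelets and H\"older--Zygmund Spaces}\label{holder}

Let $T_t=G(t\sq)$. If $\psi\not\equiv0$ and $\int\psi=0$, then $c=\int_0^\infty|G(s)|^2ds/s$ is finite and positive, and $\int_0^\infty\|T_tF\|_2^2dt/t=c\|F\|_2^2$ for $F$ of mean zero. So $K_t$ satisfies the identities which define a continuous wavelet in \cite{GM}. Although its pointwise decay may be poor, Lemma \ref{split}(a),(b) gives
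\begin{equation}\label{l1}
\|T_tF\|_\infty\le C\|\psi\|_{(N)}\|F\|_\infty\qquad(0<t\le1).
\end{equation}

Let $\Lambda^\alpha=B^\alpha_{\infty,\infty}(\M)$; for non-integer $\alpha$ this is the H\"older space. Choose $\beta\in C_c^\infty((1/2,2))$ with $\sum_{i\ge0}\beta(2^{-i}s)=1$ for $s\ge1$, and put $F_i=\beta(2^{-i}\sq)F$. Then $F\in\Lambda^\alpha$ if and only if $\|F_i\|_\infty\le C2^{-i\alpha}$ for all $i$ \cite{SS,GM2}. For Schwartz $\psi$ and $\alpha<1$, the next result is contained in \cite[Theorem 5.5]{GM}; for larger $\alpha$, compare \cite{GM2}.

\begin{theorem}\label{hz}
Let $0\not\equiv\psi\in\W^N$ and $0<\alpha<N-n$, and suppose that $\int x^\gamma\psi=0$ for $|\gamma|\le\alpha$. Then $F\in L^2(\M)$ belongs to $\Lambda^\alpha$ if and only if $\|T_tF\|_\infty\le Ct^\alpha$ for $0<t\le1$.
\end{theorem}
\begin{proof}
Fix $\alpha'$ with $\alpha<\alpha'<\min(N-n,\lfloor\alpha\rfloor+1)$. By Taylor's formula, $|G(s)|\le Cs^{\alpha'}$. Let $\Phi$ be radial, with $\hat\Phi\in C_c^\infty$ equal to $1$ for $|\xi|\le2$. We claim that
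\begin{equation}\label{tay}
\|\psi_\epsilon*\Phi\|_{(N)}\le C\epsilon^{\alpha'}\qquad(0<\epsilon\le1).
\end{equation}
In $\int\psi_\epsilon(y)\Phi(x-y)dy$, subtract from $\Phi(x-y)$ its Taylor polynomial in $y$ of degree $\lfloor\alpha\rfloor$. Where $|y|\le(1+|x|)/2$, the remainder is at most $C|y|^{\alpha'}(1+|x|)^{-N}$. Elsewhere $|\psi_\epsilon(y)|\le C\epsilon^{N-n}|y|^{-N}$, so both $\Phi(x-y)$ and the polynomial contribute at most $C\epsilon^{N-n}(1+|x|)^{-N}$. This proves (\ref{tay}).

Say $F\in\Lambda^\alpha$. Apply (\ref{l1}) to $\psi$, and also at the scale $2^{-i}$ to $\psi_\epsilon*\Phi$ with $\epsilon=2^it\le1$. This gives $\|T_tF_i\|_\infty\le C\min(1,2^it)^{\alpha'}2^{-i\alpha}$, and the sum over $i$ is $O(t^\alpha)$. The difference $F-\sum F_i$ is a finite sum of eigenfunctions, and contributes $O(t^{\alpha'})$.

Conversely, choose $\zeta\in C_c^\infty((0,\infty))$ with $\int G\zeta\,ds/s=1$. Then
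\[ F_i=\int_0^\infty\beta(2^{-i}\sq)\zeta(t\sq)T_tF\,\frac{dt}t. \]
Only values of $t$ comparable to $2^{-i}$ contribute. By (\ref{l1}), $\|F_i\|_\infty\le C2^{-i\alpha}$ for large $i$.
\end{proof}

\section{A Manifold with a Loop}\label{loop}

Put $\nu=n-1$, and write $\nabla^2=\sum\partial^2/\partial u_i^2$ on $\RR^\nu$. Fix an even $\eta\in C_c^\infty((-\frac1{10},\frac1{10}))$ with $\int\eta=1$. Let ${\bf e}=(1,0,\dots,0)\in\RR^\nu$, and let $D_1,D_2$ be the closed balls of radius $1/10$ about ${\bf e},2{\bf e}$.

\subsection{The metric}
Hyperbolic space $\{(u,\rho):u\in\RR^\nu,\ \rho>0\}$ has the metric $dz^2+e^{-2z}du^2$, where $z=\log\rho$. For $r\in10\cdot100^\ZZ$ we also use the inverted coordinates
\begin{equation}\label{inv}
(u',\rho')=\frac{r\,(u,\rho)}{|u|^2+\rho^2},\qquad z'=-\log\rho'.
\end{equation}
In these the metric is $dz'^2+e^{2z'}du'^2$. The systems $(z,u)$ and $(z',u')$ have the same orientation.

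Consider the cone $\{|u|\le\rho\}$, the two {\em entrances} $\{u\in D_i,\ z\ge-2\}$, and the two {\em exits} $\{u'\in D_i,\ z'\le2\}$. Pass to the quotient by the dilation by $100$. There the exits and their coordinates do not depend on $r$. For $r=10$, the parts of the entrances outside the cone lie in $0.9\le|(u,\rho)|<3$, and those of the exits lie in $3<|(u,\rho)|<12$. So we obtain a solid torus with four disjoint stubs.

Take also two Euclidean balls $B_1,B_2$ of radius $2$, and an embedding $\theta:D_2\to S^\nu$. We join these pieces by three {\em channels} $[\frac12,\frac{19}2]\times D$, with coordinates $(z,u)$:
\begin{itemize}
\item the {\em source channel}, with $D=D_2$, from $B_1$ to the entrance over $D_2$;
\item the {\em loop}, with $D=D_1$, from the exit over $D_1$ to the entrance over $D_1$;
\item the {\em target channel}, with $D=D_2$, from the exit over $D_2$ to $B_2$.
\end{itemize}
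For $z\le2$, the point $(z,u)$ of a channel is identified with the point $z\theta(u)$ of $B_1$, or with the point of the exit whose inverted coordinates are $(z,u)$. For $z\ge8$, it is identified with the point $(10-z)\theta(u)$ of $B_2$, or with the point $(u,\rho=e^{z-10})$ of the entrance. At both ends the metric has the form $dz^2+g_z$, with $g_z$ a metric on $D$. We use the same formulas for $z\le3$ and $z\ge7$, and interpolate $g_z$ smoothly in between.

A slight enlargement of the resulting space is an oriented Riemannian manifold, diffeomorphic to an open solid torus with one handle. When $n=2$ both ends of the loop lie on the same side of the annulus, so we have a disc with two holes. Thus for every $n\ge2$ it embeds in a ball of $\RR^n$, and hence in any given closed manifold $\M$. We extend the metric from the original compact space to $\M$ by a partition of unity.

Finally, let $\phi\in C_c^\infty({\rm int}\,D_1)$ satisfy $\|\phi\|_\infty\|\eta\|_\infty\le1/2$. We let $g_\phi$ be the metric obtained by replacing $dz^2$, in the loop, by $(1+\phi(u)\eta(z-5))^2dz^2$. Below, $\Delta$ is the Laplacian of $g_\phi$.

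\subsection{Notation}
Let $\kappa\geq1$ be a constant, to be chosen later depending only on $n$. For large $\lambda$ put
\[ \ell=\log\lambda,\quad h=\ell^{-10},\quad\sigma=\ell^{-\kappa},\quad r=2\lambda h,\quad I=[\lambda,(1+\sigma)\lambda]. \]
We use only the unbounded set of $\lambda$ for which $r\in10\cdot100^\ZZ$. We write $O^*(a)$ for a quantity bounded by $C\ell^ca$, where {\em $c$ depends only on $n$}, not on $\kappa$. The constant $C$ is independent of $\lambda$, of the frequency $\mu\in I$, and of the centres of the packets below.

For $\mu\in I$ and $F,F'\in L^2(\M)$, write $F\equiv F'$ if
\[ \|1_{[\mu-\sigma,\mu+\sigma]}(\sq)(F-F')\|_2=O^*(\sigma). \]
We use two rules, both clear from the spectral theorem.
\begin{itemize}
\item $F\equiv0$ if $\|F\|_2=O^*(\sigma)$.
\item $\mu^{-1}(\Delta-\mu^2)v\equiv0$ if $v$ is smooth and $\|v\|_2=O^*(1)$.
\end{itemize}
We may add $O(\ell)$ such relations, and we may take complex conjugates.

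In a channel, let $\gamma(z,u)du$ be the volume element of $g_z$. For a function $b$ on $\RR^\nu$, restricted to $D$, and for $a=1$ or $9$, put
\[ \PP_a[b]=\eta(z-a)e^{i\mu z}\gamma^{-1/2}b(u). \]
Then $\|\PP_a[b]\|_2\le C\|b\|_2$.

Let $\F_hb(u')=(2\pi h)^{-\nu/2}\int e^{-iu\cdot u'/h}b(u)du$, and $\F=\F_1$. Let $\Gamma_0,\Gamma_1$ be the two smoothed combs of Lemma \ref{comb}. They are even, their teeth interlace, and
\begin{equation}\label{hadam}
\F\Gamma_\epsilon=2^{-1/2}(\Gamma_0+(-1)^\epsilon\Gamma_1),\qquad\epsilon=0,1.
\end{equation}
For $\Gamma$ equal to $\Gamma_\epsilon$ or $\F\Gamma_\epsilon$, the {\em packet} with centre $q$ and momentum $p$ is
\[ b_{q,p}\Gamma(u)=h^{-\nu/4}e^{ip\cdot(u-q)/h}\Gamma((u-q)/\sqrt h). \]
Direct calculation gives
\begin{equation}\label{pack}
\begin{aligned}
\F_h(b_{q,p}\Gamma)&=e^{-iq\cdot p/h}b_{p,-q}\F\Gamma,\\
e^{ih\vartheta\nabla^2/2}b_{q,p}\Gamma&=e^{i\vartheta|p|^2/2h}b_{q+\vartheta p,p}\,e^{i\vartheta\nabla^2/2}\Gamma.
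\end{aligned}
\end{equation}
We always have $|q|,|p|\le2.1$ and $|\vartheta|\le2$. By Lemma \ref{comb}, each derivative of these functions is bounded by a power of $\ell$. We may cut them off smoothly to the ball of radius $2\ell^{-3}$ about their centres, with an error that is $O(\ell^{-\infty})$ in every Sobolev norm. With the same error we may cut off $b_{q,p}\Gamma_0$ and $b_{q,p}\Gamma_1$ to neighborhoods of their teeth, at distance at least $c\sqrt h$ from each other.

\subsection{Transport of packets}

\begin{lemma}\label{chan}
Let $b\in C_c^\infty({\rm int}\,D)$ with $\|b\|_{C^2}=O^*(1)$. In the loop, suppose that the first and second derivatives of $\phi$ are $O^*(1/\lambda)$ on supp $b$. In the other channels put $\phi=0$. Then $\PP_1[b]\equiv\PP_9[e^{i\mu\phi}b]$.
\end{lemma}
\begin{proof}
Put $S=z+\phi(u)\int_{-\infty}^{z-5}\eta$ and $a=\gamma^{-1/2}b$. The metric is $(\partial_zS)^2dz^2+g_z$. So on the support of $a$ we have $|{\rm grad}\,S|^2-1=O^*(\lambda^{-2})$, and
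\[ 2\langle{\rm grad}\,S,{\rm grad}\,a\rangle-(\Delta S)a=\frac{2\partial_za+a\,\partial_z\log\gamma}{\partial_zS}+O^*(\lambda^{-1})=O^*(\lambda^{-1}). \]
Hence $(\Delta-\mu^2)(e^{i\mu S}a)=O^*(1)$. Let $\chi$ have compact support, with $\chi'(z)=\eta(z-1)-\eta(z-9)$. Then
\[ \mu^{-1}(\Delta-\mu^2)(\chi e^{i\mu S}a)=-2i\big(\PP_1[b]-\PP_9[e^{i\mu\phi}b]\big)+O^*(\lambda^{-1}).\qedhere \]
\end{proof}

\begin{lemma}\label{neck}
Suppose each of $q,p$ lies within $1/20$ of ${\bf e}$ or $2{\bf e}$. Put $T_0=10+\log r$. Then
\[ \PP_9[b_{q,p}\Gamma]\equiv i^{-\nu/2}e^{-iq\cdot p/h}e^{i\mu T_0}\,\PP_1[b_{p,-q}\F\Gamma]. \]
The left side is in the channel which ends at the entrance containing $q$. The right side is in the channel which begins at the exit containing $p$.
\end{lemma}
\begin{proof}
We work in hyperbolic space. Put $b=b_{q,p}\Gamma$, $\vartheta=\rho^2/r$ and $w=e^{ih\vartheta\nabla^2/2}b$. As $r=2\lambda h$, we have $2i\lambda\partial_zw+\rho^2\nabla^2w=0$. Also
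\[ (\Delta-\mu^2)(e^{i\mu z}\rho^{\nu/2}w)=-e^{i\mu z}\rho^{\nu/2}\big(2i\mu\partial_zw+\rho^2\nabla^2w+\partial_z^2w-\tfrac{\nu^2}4w\big). \]
For $\vartheta\le2$ we have $\partial_zw=ih\vartheta\nabla^2w=O^*(1)$ and $\partial_z^2w=O^*(1)$. So the expression in parentheses is $O^*(\sigma\lambda)$ in $L^2(du)$.

Cut off $w$ near its centre $q+\vartheta p$. This is harmless, since $\rho^2/\mu$ is bounded. Let $v=\chi(z)e^{i\mu z}\rho^{\nu/2}w$, where $\chi$ has compact support and $\chi'(z)=\eta(z+1)-\eta(z-\frac12\log r)$. On the support of $v$ we have $\vartheta\le e^{1/5}$ and $|u|<5$. So the support lies in the cone where $\rho\ge5$. Where $\rho\le5$ we have $\vartheta=O^*(1/\lambda)$, so it lies in the entrance.

The projection to $\M$ is a local isometry, at most $O(\ell)$-to-one on this support. The volume element is $\rho^{-\nu}du\,dz$, and $z$ ranges over an interval of length $O(\ell)$. We push forward to $\M$, by summing over fibres, and apply the two rules. Since $w=b+O^*(1/\lambda)$ near $z=-1$, we find
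\begin{equation}\label{half1}
e^{-10i\mu}\PP_9[b]\equiv\eta(z-\tfrac12\log r)e^{i\mu z}\rho^{\nu/2}w.
\end{equation}

In the inverted coordinates put $\vartheta'=-\rho'^2/r$ and $w'=e^{ih\vartheta'\nabla^2/2}\F_hb$. This is a function of $(z',u')$ with centre $p-\vartheta'q$. The two equations at the beginning of the proof hold with primes, and the same argument gives
\begin{equation}\label{half2}
\eta(z'+\tfrac12\log r)e^{i\mu z'}\rho'^{\nu/2}w'\equiv\PP_1[\F_hb].
\end{equation}

It remains to compare the right side of (\ref{half1}) with the left side of (\ref{half2}). On their supports $\vartheta$ is comparable to $1$ and $u$ is bounded. By (\ref{inv}), up to errors $O^*(1/\lambda)$,
\[ u'=u/\vartheta,\qquad\vartheta'=-1/\vartheta,\qquad\rho'/\rho=1/\vartheta,\qquad z'=z-\log r. \]
More precisely, $z'=z-\log r+\log(1+|u|^2/\rho^2)$, so that
\[ \mu z'=\mu z-\mu\log r+\frac{|u|^2}{2h\vartheta}+O^*(\sigma). \]
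Expanding the square in the Fresnel kernel $(2\pi ih\vartheta)^{-\nu/2}e^{i|u-\tilde u|^2/2h\vartheta}$ gives the exact identity
\[ w(u)=(i\vartheta)^{-\nu/2}e^{i|u|^2/2h\vartheta}\big(e^{-ih\nabla^2/2\vartheta}\F_hb\big)(u/\vartheta). \]
So the right side of (\ref{half1}) is $i^{-\nu/2}e^{i\mu\log r}$ times the left side of (\ref{half2}), up to $O^*(\sigma)$ in $L^2$. Now use (\ref{pack}).
\end{proof}

Fix a nonzero $\omega_0\in C_c^\infty((0,1))$ with $0\le\omega_0\le1$, and put $\omega(s)=\omega_0((s-\lambda)/\sigma\lambda)$.

\begin{lemma}\label{focus}
Let $b$ be a packet with centre $2{\bf e}$. There are $F\in C_c^\infty(B_1)$ and $\tilde F\in C_c^\infty(B_2)$, independent of $\mu$, such that
\[ F\equiv\PP_1[b]\ \mbox{ (source channel)},\qquad \PP_9[b]\equiv e^{10i\mu}\tilde F\ \mbox{ (target channel)}. \]
Both have $L^1$ norm $O^*(\lambda^{-\nu/2})$ and $L^2$ norm $O^*(\lambda^{1/2})$. Moreover
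\begin{equation}\label{mass}
\langle\omega(\sq)F,F\rangle\ge c\sigma\lambda\|b\|_2^2-O^*(1).
\end{equation}
\end{lemma}
\begin{proof}
We may suppose that $b$ has been cut off. In $B_1$ we have $\PP_1[b]=\eta(|x|-1)e^{i\mu|x|}|x|^{-\nu/2}B(x/|x|)$, where $B$ is smooth on $S^\nu$ and $\|B\|_2=\|b\|_2$. Let $\hat\Psi(\xi)=\varrho(|\xi|)B(\xi/|\xi|)$, where $\varrho\in C_c^\infty((0,\infty))$ equals $1$ on $[1,2]$. Each Schwartz seminorm of $\Psi$ is bounded by a power of $\ell$. Put $F^\circ(x)=\lambda^{1+\nu/2}\Psi(\lambda x)$.

Let $k=\mu/\lambda$, and let $V$ be the outgoing solution of $(\Delta-k^2)V=\Psi$ on $\RR^n$. The classical asymptotics of the outgoing Green function give $V=O^*((1+|x|)^{-\nu/2})$. For $|x|\ge1$ they give
\[ V=c_nk^{(n-3)/2}|x|^{-\nu/2}e^{ik|x|}B(x/|x|)+O^*(|x|^{-\nu/2-1}), \]
with $c_n\ne0$, and $\partial_{|x|}V=ikV+O^*(|x|^{-\nu/2-1})$. The function $v(x)=k\lambda^{\nu/2}V(\lambda x)$ satisfies $\mu^{-1}(\Delta-\mu^2)v=F^\circ$ and $\|v\|_{L^2(B_1)}=O^*(1)$. Let $\chi=1$ near $0$, with $\chi'(z)=-\eta(z-1)$. Since $k=1+O(\sigma)$,
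\[ \mu^{-1}(\Delta-\mu^2)(\chi(|x|)v)=\chi F^\circ+2ic_n\PP_1[b]+O^*(\sigma). \]
So we take $F$ to be $(-2ic_n)^{-1}F^\circ$, cut off to $|x|\le1/4$. The tail removed is $O(\lambda^{-\infty})$, and the norm bounds follow by scaling. The function $\tilde F$ is obtained by complex conjugation, since $|x|=10-z$ in $B_2$.

For (\ref{mass}), extend $\omega$ evenly and write $\omega(\sq)=\frac1{2\pi}\int\hat\omega(\tau)\cos(\tau\sq)d\tau$. The times $|\tau|\ge1$ contribute $O(\lambda^{-\infty})$. By finite propagation speed we may therefore compute in $\RR^n$. By Plancherel's theorem the result is $c\lambda^{-\nu}\|B\|_2^2\int_I\omega(s)s^\nu ds+O^*(1)$.
\end{proof}

\section{Optimality}\label{opt}

\begin{proposition}\label{one}
There is $c_0=c_0(n)$ as follows. Let $\Omega\subset\{|u-{\bf e}|<1/20\}$ be an open ball, let $j\ge0$ be an integer, and let $\varepsilon>0$. For arbitrarily large $\lambda$ there is $\phi_\lambda\in C_c^\infty(\Omega)$, with $\|\phi_\lambda\|_{C^j}\le\varepsilon$, having this property. For every metric $g_\phi$ with $\phi=\phi_\lambda$ on $\Omega$, there is a radial $\psi$, with $\hat\psi$ supported in $1\le|\xi|\le2$, such that
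\[ \sup_{B_1\times B_2}|K_{1/\lambda}|\ge\lambda^n\ell^{-c_0},\qquad\|\psi\|_{(N)}\le C_N\lambda^{N-n/2}\ell^{2N}\quad(N>n). \]
Here $C_N$ depends only on $N$ and $n$.
\end{proposition}
\begin{proof}
{\em Step 1: the perturbation.} Choose disjoint balls $\Omega_k\subset\Omega$, $k\ge1$, with radii $ck^{-2}$. In $\Omega_k$ choose four points $q_k,p_k^0,p_k^1,q_k'$, at distance at least $c'k^{-2}$ from each other and from the boundary. Let $\zeta_k\in C_c^\infty(\Omega_k)$ equal $1$ within $c'k^{-2}/4$ of $p_k^1$ and vanish outside twice that radius, with $\|\zeta_k\|_{C^j}\le Ck^{2j}$. Fix $\delta\in(0,1)$ so small that $\delta2^{-k}\|\zeta_k\|_{C^j}\le\varepsilon/2$ for all $k$. Given $\lambda$, choose the integer $m$ so that
\[ \tau=\delta2^{-m}\quad\mbox{satisfies}\quad1\le\sigma\lambda\tau<2. \]
Then $m\le2\ell$. Put $\phi'=\delta\sum_{k\le m}2^{-k}\zeta_k$; this will produce the delays.

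A second, much smaller, term will steer the packets. Put $q_0'=q_{m+1}=2{\bf e}$. For $1\le k\le m$ and $\epsilon=0,1$ consider the following three passages through the loop:
\[ \begin{array}{c|c|c|c}
\mbox{centre }q&\mbox{profile }\Gamma&\mbox{old momentum }p&\mbox{new momentum }\tilde p\\ \hline
q_k&\Gamma_\epsilon&-q_{k-1}'&p_k^\epsilon\\
p_k^\epsilon&\F\Gamma_\epsilon&-q_k&q_k'\\
q_k'&\Gamma_\epsilon&-p_k^\epsilon&q_{k+1}
\end{array} \]
The $6m$ cut-off packets listed here have disjoint supports, at distance at least $c\sqrt h$ from each other. For different centres this holds because $\ell^{-3}=o(m^{-2})$. For equal centres it holds because the teeth interlace. So there is $\phi''\in C_c^\infty(\Omega)$ which equals $(\lambda h)^{-1}(\tilde p-p)\cdot(u-q)$ near the support of each packet, with $\|\phi''\|_{C^i}\le C_i\ell^{c_i}/\lambda$ for every $i$. Let $\phi_\lambda=\phi'+\phi''$. Then $\|\phi_\lambda\|_{C^j}\le\varepsilon$ for large $\lambda$.

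\medskip
{\em Step 2: following the beam.} On each packet $\phi'$ is constant. It equals $\delta2^{-k}$ on the packet with centre $p_k^1$, and $0$ on the others. Since $\mu/\lambda=1+O(\sigma)$, Lemma \ref{chan} gives, for each row of the table,
\[ \PP_1[b_{q,p}\Gamma]\equiv e^{i\mu\phi'(q)}\PP_9[b_{q,\tilde p}\Gamma]. \]
Lemma \ref{neck} then carries the packet to the centre $\tilde p$, with momentum $-q$ and profile $\F\Gamma$. Do this for the three rows in turn, and note that $\F^2\Gamma_\epsilon=\Gamma_\epsilon$. We obtain
\begin{equation}\label{stage}
\PP_1[b_{q_k,-q_{k-1}'}\Gamma_\epsilon]\equiv c_{k,\epsilon}\,e^{i\mu(3T_0+\epsilon\delta2^{-k})}\,\PP_1[b_{q_{k+1},-q_k'}\F\Gamma_\epsilon],
\end{equation}
where the constants $c_{k,\epsilon}$ have modulus one and do not depend on $\mu$.

Let $F$ be the source function of Lemma \ref{focus} for $b_{q_0',q_1}\Gamma_0$. Let $\tilde F_\epsilon$ be the target function for $b_{q_{m+1},-q_m'}\Gamma_\epsilon$. We pass through the source channel, apply Lemma \ref{neck}, apply (\ref{stage}) for $k=1,\dots,m$, and pass through the target channel. By (\ref{hadam}),
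\begin{equation}\label{rel}
F\equiv A_0(\mu)\tilde F_0+A_1(\mu)\tilde F_1,\qquad\binom{A_0}{A_1}=c\,e^{i\mu T}HE_m\cdots HE_1H\binom10.
\end{equation}
Here $|c|=1$, $T=(3m+1)T_0+10=O(\ell^2)$, and
\[ H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad E_k=\begin{pmatrix}c_{k,0}&0\\0&c_{k,1}e^{i\mu\delta2^{-k}}\end{pmatrix}. \]
The matrices are unitary, so the errors of the $O(\ell)$ steps simply add. For the same reason $|A_\epsilon|\le1$ and $|dA_\epsilon/d\mu|\le T+1$. Expanding the product, and using uniqueness of binary expansions, we find
\begin{equation}\label{rs}
A_\epsilon(\mu)=2^{-(m+1)/2}\sum_{l=0}^{2^m-1}a_{l,\epsilon}\,e^{i\mu(T+l\tau)},\qquad|a_{l,\epsilon}|=1.
\end{equation}
All the estimates so far involve $\phi$ only on $\Omega$.

\medskip
{\em Step 3: the kernel is large.} Divide $I$ into at most $\lambda+1$ disjoint intervals of length at most $\sigma$. Apply (\ref{rel}) at one point $\mu$ of each, and sum the squares. On each interval $A_\epsilon$ varies by $O^*(\sigma)$, and $\|\tilde F_\epsilon\|_2=O^*(\lambda^{1/2})$. Therefore
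\[ \Big\|1_I(\sq)\Big(F-\sum_\epsilon A_\epsilon(\sq)\tilde F_\epsilon\Big)\Big\|_2=O^*(\sigma\lambda^{1/2}). \]
Let $Q=\langle\omega(\sq)F,F\rangle$. By (\ref{mass}) and Lemma \ref{comb}(b), $Q\ge c\sigma\lambda/\ell$. Take the inner product with $\omega(\sq)F$, whose norm is at most $Q^{1/2}$. This gives
\[ \Big|Q-\sum_\epsilon\langle(\omega A_\epsilon)(\sq)\tilde F_\epsilon,F\rangle\Big|=O^*(\sigma\lambda^{1/2}Q^{1/2})=O^*(\sigma^{1/2})\,Q. \]
The exponent implicit in $O^*$ does not depend on $\kappa$. We now fix $\kappa=\kappa(n)$ so that the right side is at most $Q/2$ for large $\lambda$. Then, for one value of $\epsilon$,
\[ |\langle(\omega A_\epsilon)(\sq)\tilde F_\epsilon,F\rangle|\ge Q/4. \]
Put $G(s)=(\omega A_\epsilon)(\lambda s)$ for $s\ge0$. This function is supported in $[1,1+\sigma]$. The left side above is at most $\|F\|_1\|\tilde F_\epsilon\|_1\sup_{B_1\times B_2}|K_{1/\lambda}|$, and $\|F\|_1\|\tilde F_\epsilon\|_1=O^*(\lambda^{1-n})$. The first assertion follows, since constants may be absorbed into one more power of $\ell$.

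\medskip
{\em Step 4: the Euclidean kernel is small.} For $|x|\le1$ we have $|\psi(x)|\le C$. For $|x|\ge1$ we use
\[ \int_{S^\nu}e^{ix\cdot\theta}d\theta=\sum_\pm e^{\pm i|x|}a_\pm(|x|), \]
where $a_\pm$ are symbols of order $-\nu/2$. Insert (\ref{rs}) and integrate by parts in the radial variable. For every $A$ this gives
\[ |\psi(x)|\le C_A2^{-m/2}\sigma|x|^{-\nu/2}\sum_{\pm}\sum_l\big(1+\sigma\big|\lambda(T+l\tau)\pm|x|\big|\big)^{-A}. \]
The numbers $\lambda(T+l\tau)$ are $1/\sigma$-separated and lie in $[0,2\lambda T]$. So the double sum is at most $C_N(1+|x|/\lambda T)^{-N}$ if $A$ is large. Also $2^{-m/2}\sigma\le(2\sigma/\delta\lambda)^{1/2}\le\lambda^{-1/2}$ for large $\lambda$. Hence
\[ \|\psi\|_{(N)}\le C_N\lambda^{-1/2}(\lambda T)^{N-\nu/2}\le C_N'\lambda^{N-n/2}\ell^{2N}.\qedhere \]
\end{proof}

\begin{theorem}\label{lower}
Let $\M$ be a closed connected manifold of dimension $n\ge2$. There are a smooth metric on $\M$ and disjoint closed balls $B_1,B_2$ as follows. For every $N>n$ there is a real $\psi\in\W^N$, with $\hat\psi$ supported in $1\le|\xi|\le2$, such that
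\[ \limsup_{t\to0}\ t^{3n/2-N}(\log1/t)^{2N+c}\sup_{B_1\times B_2}|K_t|=\infty, \]
where $c$ depends only on $n$. In particular, for this $\psi$, (\ref{loc}) fails for $X=Y=I$ with every exponent greater than $N-n/2$.
\end{theorem}
\begin{proof}
Choose disjoint balls $\Omega^{(j)}\subset\{|u-{\bf e}|<1/20\}$, $j\ge1$. Apply Proposition \ref{one} to $\Omega^{(j)}$, with the integer $j$ and $\varepsilon=2^{-j-1}/\|\eta\|_\infty$. This gives $\lambda_j\to\infty$ and functions $\phi_{\lambda_j}$. Their sum $\phi$ is smooth, and $\phi=\phi_{\lambda_j}$ on $\Omega^{(j)}$. We use the metric $g_\phi$.

Fix $N$. Let $E$ be the Banach space of radial $\psi$ with $\|\psi\|_{(N)}<\infty$ and with $\hat\psi$ supported in $1\le|\xi|\le2$. Then $E\subset\W^N$, because $\partial^\alpha\psi=\psi*\partial^\alpha\Phi$ for a fixed Schwartz function $\Phi$. Put $c=c_0+1$. The maps
\[ E\to C(B_1\times B_2),\qquad\psi\mapsto\lambda_j^{N-3n/2}(\log\lambda_j)^{2N+c}K_{1/\lambda_j}, \]
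are bounded and linear. By Proposition \ref{one}, their norms are at least $(\log\lambda_j)/C_N$. By the Banach--Steinhaus theorem they are unbounded on some $\psi\in E$, and hence on its real or its imaginary part. The last assertion holds because $d$ is bounded below on $B_1\times B_2$.
\end{proof}

\section{Appendix: A Technical Lemma}\label{app}

The combs used in Section \ref{loop} are provided by the following lemma.

\begin{lemma}\label{comb}
For large $\ell$ there are even Schwartz functions $\Gamma_0,\Gamma_1$ on $\RR^\nu$, and a number $a\in[1,2]$, with these properties.
\begin{itemize}
\item[$(a)$] The identities (\ref{hadam}) hold.
\item[$(b)$] We have $\|\Gamma_0\|_2^2\ge c/\ell$. For $|\vartheta|\le2$,
\[ \|s^\alpha\partial^{\alpha'}e^{i\vartheta\nabla^2/2}\Gamma_\epsilon\|_2\le C_{\alpha,\alpha'}\ell^{|\alpha|+|\alpha'|+1}. \]
In particular, every derivative of $e^{i\vartheta\nabla^2/2}\Gamma_\epsilon$ is $O(\ell^{-\infty})$ in $L^2(\{|s|\ge\ell^2\})$.
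\item[$(c)$] Every derivative of $\Gamma_\epsilon$ is $O(\ell^{-\infty})$ in $L^2$ of the set where ${\rm dist}(s_1/a,\epsilon+2\ZZ)\ge1/8$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\nu=1$, since we can multiply by $e^{-s_i^2/2}$ in each of the other variables. By Poisson summation, the two combs $\sum_{k\in\epsilon+2\ZZ}\delta_{k\sqrt\pi}$ satisfy (\ref{hadam}). The operator $\exp(-\frac\beta2(s^2-\partial_s^2))$ commutes with $\F$. Apply it to the combs, with $\tanh\beta=\ell^{-2}$. By Mehler's formula the results are, up to a common constant,
\[ \Gamma_\epsilon(s)=e^{-s^2/2\ell^2}\sum_{k\in\epsilon+2\ZZ}\exp\Big(-\frac{\ell^2}2\Big(\frac s{\cosh\beta}-k\sqrt\pi\Big)^2\Big). \]
This proves (a), and also (c) with $a=\sqrt\pi\cosh\beta$. The term $k=0$ gives the lower bound in (b). The formula also shows that $|\Gamma_\epsilon^{(i)}(s)|\le C_i\ell^ie^{-s^2/4\ell^2}$, which gives the upper bound for $\vartheta=0$. The general case follows, since conjugation by the unitary operator $e^{i\vartheta\partial_s^2/2}$ replaces $s$ by $s-i\vartheta\partial_s$.
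\end{proof}

\end{document}
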